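# Splitting off a source: a short proof that the operads for props and wheeled props are Koszul

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of Stoeckl's theorem that the groupoid-coloured operads governing props and wheeled props are Koszul. The bar complex is a sum of finite complexes, one for each graph. Splitting off a source vertex, or an edge, gives an explicit homotopy that reduces each complex to those of smaller graphs. The argument treats both operads at once, works over any commutative ring, and gives the ranks of the Koszul duals.

## 1. Introduction

Fix a set of colours $\mathfrak C$ and a nonzero commutative ring $k$. Let $\mathbb W$ and $\mathbb P$ be the quadratic groupoid-coloured operads of [St], whose algebras are non-unital wheeled props and non-unital props. Their presentations are recalled in §4. Write $B(O)^{(w)}$ for the weight $w$ part of the bar complex of an operad $O$, graded by the number of tree nodes.

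**Theorem.** *The operads $\mathbb W$ and $\mathbb P$ are Koszul. That is, for $O=\mathbb W$ and $O=\mathbb P$,*
$$H_r\big(B(O)^{(w)}\big)=0\qquad\text{whenever } r\neq w.$$

Since $w-r$ is the syzygy degree, this is the definition of Koszulness in [St, §3.6]. Over a field of characteristic zero the statement is the main theorem of [St]. In that setting, standard bar–cobar duality [Wa, §2] restates it as saying that the cobar construction on the Koszul dual cooperad is a resolution of $O$.

### Previous work

Koszulness for structures based on connected graphs is due to Ward [Wa], Batanin–Markl [BM] and Kaufmann–Ward [KW1]. Their methods rest on polytopes and do not cover $\mathbb W$ or $\mathbb P$.

Stoeckl's argument first develops groupoid-coloured shuffle operads and a reduction to ordinary coloured operads. For each of the two operads it then constructs a monomial order and a normal form, analyses the rewriting system, and applies the Gröbner basis criterion. For $\mathbb P$ there are 38 families of rewriting rules. This is the only earlier argument for $\mathbb P$ that I know of, and §5.2 points out a gap in it.

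Kaufmann and Ward [KW2] later treated Schwarz modular operads by a distributive law. That proof uses a diamond lemma and the Koszulness of two constituent operads. As noted in [St, §6.6], the method applies to $\mathbb W$ but not to $\mathbb P$.

In combinatorics, Jenča and Sarkoci [JS] determined the homotopy type of the lattice of order-preserving partitions of a poset, and Schweig and Woodroofe [SW] proved this lattice shellable. One could try to approach $\mathbb P$ through these results and a groupoid-coloured version of Vallette's partition poset criterion [Va]. That would also require a comparison of bar complexes with order complexes, which is not needed here.

### What is new

The contribution is the proof. Its core is §3, which consists of one lemma about graphs and one contracting homotopy. It uses no shuffle operads, monomial orders, rewriting, distributive laws or poset topology, and it does not assume that any other operad is Koszul. The same computation shows that the quadratic presentations define the expected operads of graphs, so no coherence theorem is assumed either. It also removes the restriction on $k$ and determines the ranks of the Koszul duals (§5.1).

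Two ideas are borrowed. Describing trees of graphs by nestings is standard; see [Wa]. Induction on a minimal element is the method of [JS], who credit Kozlov's treatment of the partition lattice [Ko, Theorem 11.18]. I apply it directly to the bar complex, with an edge in the role of the minimal element in the wheeled case. No result of [JS] or [Ko] is used.

## 2. The bar complex of the operad of graphs

### 2.1 Operads

A *profile* is a pair of finite sequences of colours. Profiles form a groupoid $\mathcal S$ whose morphisms are pairs of permutations. All operads are $\mathcal S$-coloured and non-unital, with no operations of arity zero.

The free operad $F(A)$ on a collection $A$ is spanned by rooted trees with numbered leaves and with nodes decorated by $A$. There are two identifications:

- the inputs of a node may be permuted, with the corresponding action on its decoration;
- a morphism of $\mathcal S$ may be moved across an inner edge of the tree, as in [St, §5.2].

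For an operad $O$ in degree zero, the bar complex $B(O)$ is $F(O)$ with each node placed in degree one. Its differential is the signed sum of the compositions along inner edges.

### 2.2 Graphs

A *graph* has a finite nonempty set of vertices, each with finitely many coloured input and output flags. Some output flags are paired with input flags of the same colour. The pairs are the directed *edges*, and the unpaired flags are the *legs*. Graphs may be disconnected and may have loops and parallel edges.

A *listing* numbers the vertices, orders the inputs and the outputs of each vertex, and orders the input legs and the output legs. A listed graph has no nontrivial automorphisms.

We treat two cases together.

- **(W)** Every graph is *admissible*, and $X(G)$ is the set of vertices and edges of $G$.
- **(P)** A graph is *admissible* if it has no directed cycle, and in particular no loop. Here $X(G)$ is the set of vertices of $G$.

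The *weight* of $G$ is $w(G)=|X(G)|-1$. It is additive under substitution of a graph $H$ into a vertex of a graph $K$. Substitution also preserves admissibility, since a directed cycle in the result either lies in $H$ or gives a closed directed walk in $K$.

Let $\mathcal G$ be the operad with basis the isomorphism classes of listed admissible graphs of positive weight. The inputs of a graph are the profiles of its vertices, and its output is the profile of its legs. Composition is substitution. The groupoid and the symmetric groups act by changing the listing. In §4 we show that $\mathcal G$ is $\mathbb W$ in case (W) and $\mathbb P$ in case (P).

### 2.3 Nestings

Let $G$ be admissible of positive weight, and put $X=X(G)$. A *block* is a subset $N\subseteq X$ with $|N|\ge2$. In case (W) we also require $N$ to contain the ends of each of its edges.

We regard a block as a subgraph, induced in case (P). Its vertices keep all their flags, and flags not paired inside the subgraph become its legs. The graph $G/N$ is obtained by replacing $N$ with one vertex whose flags are these legs.

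Consider a set $\mathcal N$ of blocks that contains $X$ and in which any two members are disjoint or comparable under inclusion. The *layer* of $N\in\mathcal N$ is the graph obtained from $N$ by contracting each maximal member of $\mathcal N$ properly contained in $N$. Each layer has positive weight, because collapsing disjoint proper subsets of $N$ leaves at least two elements. We call $\mathcal N$ a *nesting* if all its layers are admissible. In case (W) this is automatic.

**Lemma 1.** *The module $F(\mathcal G)$ has a basis of pairs $(G,\mathcal N)$, where $G$ is a basis graph of $\mathcal G$ and $\mathcal N$ is a nesting of $G$. Nodes correspond to blocks and decorations to layers. Composition along an inner edge deletes the corresponding block $N\ne X$.*

*Proof.* Given a tree decorated by graphs, let $G$ be its composite. For each node, the composite of the subtree rooted there is a subgraph $N$ of $G$. In case (P) it is induced: for a non-root node, $G/N$ is the composite of the rest of the tree, so it has no loop. These subgraphs grow strictly towards the root, and those on different branches are disjoint. Their layers are the decorations, so they form a nesting.

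Conversely, a nesting determines a tree whose nodes are its blocks and whose leaves are the vertices of $G$, arranged by inclusion. Decorate each node by its layer. To list the layers, one must number the vertices of each layer and order the legs of each block $N\neq X$. Changes in these choices are exactly the two identifications of §2.1.

The two constructions are mutually inverse. Composing a node with its parent removes that node's block and leaves all other blocks unchanged. ∎

In particular, deleting a block other than $X$ from a nesting gives a nesting.

Trees with numbered leaves and no nullary nodes have no automorphisms, so placing the nodes in degree one only introduces the usual alternating signs. Hence
$$B(\mathcal G)^{(w)}=\bigoplus_{w(G)=w}C(G).\tag{1}$$
Here $C_r(G)$ is free with one generator $N_1\wedge\dots\wedge N_r$ for each nesting $\{N_1,\dots,N_r\}$, the factors being anticommuting symbols. With $N_r=X$, the differential is, up to an overall sign convention,
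$$d(N_1\wedge\dots\wedge N_r)=\sum_{i<r}(-1)^{i-1}\,N_1\wedge\dots\wedge\widehat{N_i}\wedge\dots\wedge N_r .$$

## 3. The computation

Choose a *pivot* $x\in X$ as follows.

- In case (P), take a source, meaning a vertex at which no edge ends. One exists because $G$ is finite and acyclic.
- In case (W), take any edge, or any vertex if there are no edges.

The members of a nesting $\mathcal N$ that contain $x$ form a chain. Let $M=M(\mathcal N)$ be the smallest of them, and put $M'=M\setminus\{x\}$.

**Lemma 2.** *If $|M|\ge3$, then $\mathcal N\cup\{M'\}$ is a nesting.*

*Proof.* We may assume $M'\notin\mathcal N$. The set $M'$ is a block: it has at least two elements, and in case (W) the pivot is not an end of any edge.

Each member of $\mathcal N$ contains $M$, is disjoint from $M$, or is properly contained in $M$. In the last case it misses $x$, so it lies in $M'$. Thus $M'$ is disjoint from or comparable with every member. This settles case (W).

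In case (P), let $L$ be the layer of $M$. It has $x$ as a source. Adding $M'$ replaces $L$ by two layers and changes no others. The first is $L$ with $x$ removed. The second has two vertices, $x$ and the contracted $M'$, and all its edges go from $x$ to $M'$. Both are acyclic. ∎

**Proposition 3.** *For every admissible graph $G$ of positive weight, $H_r(C(G))=0$ unless $r=w(G)$.*

*Proof.* We use induction on $w(G)$. If $w(G)=1$, the only nesting is $\{X\}$, and $C(G)$ is $k$ in degree one. Suppose $w(G)\ge2$.

Let $D^m\subseteq C(G)$ be the span of the nestings with $|M|\ge m$. Deleting a block either leaves $M$ unchanged or enlarges it, so each $D^m$ is a subcomplex.

*The subcomplex $D^3$ is acyclic.* Let $m\geq3$. In $D^m/D^{m+1}$ the term of the differential that deletes $M$ vanishes, so the differential preserves $M$. On a generator $\omega$ of this quotient, define
$$h(\omega)=M'\wedge\omega .$$
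This is well defined by Lemma 2, and is zero if $M'$ already occurs in $\omega$. It preserves $M$, because $x\notin M'$. The formula for $d$ gives
$$d(M'\wedge\omega)=\omega-M'\wedge d\omega ,$$
that is, $dh+hd=\mathrm{id}$. So each $D^m/D^{m+1}$ with $m\ge3$ is acyclic. The filtration is finite, so $D^3$ is acyclic.

*The quotient $C(G)/D^3$ comes from smaller graphs.* Its basis consists of the nestings that contain a two-element block $N\ni x$. Such a nesting contains exactly one such block, and $N\ne X$ since $|X|\ge3$. The term of the differential that deletes $N$ vanishes in the quotient.

A given $N$ occurs exactly when $\{N,X\}$ is a nesting, that is, when $G/N$ is admissible. Every other block in a nesting containing $N$ either contains $N$ or is disjoint from it. Contracting $N$ leaves the layers of those blocks unchanged. It therefore identifies the nestings of $G$ containing $N$ with the nestings of $G/N$, compatibly with deletion of blocks. So $C(G)/D^3$ is the direct sum of the complexes $C(G/N)$, shifted up by one degree.

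Together these two facts give
$$H_r(C(G))\;\cong\bigoplus_{\substack{N\ni x\text{ a block},\ |N|=2\\ G/N\text{ admissible}}}H_{r-1}\big(C(G/N)\big).\tag{2}$$
Since $w(G/N)=w(G)-1$, the induction is complete. ∎

## 4. The presentations, and the proof of the theorem

Let $O=F(E)/(R)$ be $\mathbb W$ in case (W) and $\mathbb P$ in case (P). We recall the definitions from [St, §§5.2, 6.2] in our notation.

**Generators.** The generators are the listed graphs of weight one, so $E=\mathcal G^{(1)}$. In both cases these include the graphs with two vertices and no edge, which are the horizontal compositions. In case (W) the others have one vertex and one loop; these are the contractions. In case (P) the others have two vertices joined by one or more edges, all in the same direction; these are the properadic compositions and their opposites. The pair of permutations attached to a generator in [St] records the order of its legs.

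**Relations.** The relations say that all ways of building a given listed graph from two generators are equal. By Lemma 1, these ways correspond to the two-element blocks $N$ with $G/N$ admissible.

To confirm that this is exactly the presentation in [St], the table lists all admissible graphs of weight two, up to relabelling and with legs suppressed. In case (P), an arrow stands for one or more parallel edges.

| Case | Graph | Blocks $N$ | Relation in [St] |
|---|---|---|---|
| both | vertices $a,b,c$, no edges | $ab,\ ac,\ bc$ | associativity and its $\Sigma_3$-translates |
| (W) | vertices $a,b$, loop $e$ at $a$ | $ab,\ ae$ | contraction commutes with horizontal composition |
| (W) | vertex $a$, loops $e,f$ | $ae,\ af$ | contractions commute |
| (W) | one edge from $a$ to $b\neq a$ | $ab$ | none needed |
| (P) | $a\to b$, with $c$ isolated | $ab,\ ac,\ bc$ | third-wheel |
| (P) | $a\to c\leftarrow b$ | $ab,\ ac,\ bc$ | lighthouse |
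| (P) | $a\leftarrow c\to b$ | $ab,\ ac,\ bc$ | fireworks |
| (P) | $a\to b\to c$ | $ab,\ bc$ | caterpillar |
| (P) | $a\to b\to c$ and $a\to c$ | $ab,\ bc$ | bow |

Thus composition of graphs defines a morphism $\pi\colon O\to\mathcal G$, which is an isomorphism in weights one and two. The usual interpretation of $H_1$ and $H_2$ as generators and relations now handles all higher weights. We spell it out.

**Proposition 4.** *The morphism $\pi$ is an isomorphism.*

*Proof.* Let $w\ge3$, and assume that $\pi$ is an isomorphism in weights below $w$. Let $G$ have weight $w$, and let $\mathcal N$ be a nesting with at least two blocks. Its layers have weight below $w$, so they lift uniquely to $O$, compatibly with changes of listing. Let $\mu(\mathcal N)\in O$ be the composite of these lifts. Then $\pi\mu(\mathcal N)=G$.

As $G$ and $\mathcal N$ vary, these elements include all monomials of weight $w$ in the generators, so they span $O^{(w)}$. It therefore suffices to show that each $G$ has such a nesting, and that $\mu(\mathcal N)$ depends only on $G$.

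A nesting with two blocks exists because $C_1(G)=k$ and $H_1(C(G))=0$.

If $\mathcal N$ has at least three blocks, deleting a block other than $X$ does not change $\mu(\mathcal N)$. Indeed, the merged layer still has weight below $w$, so its lift is unique. Hence
$$\mu(\mathcal N)=\mu(\{N,X\})\qquad\text{for every }N\in\mathcal N\setminus\{X\}.$$
It follows that the linear map $C_2(G)\to O$ given by $N\wedge X\mapsto\mu(\{N,X\})$ kills boundaries. Since $H_2(C(G))=0$, it kills all cycles. Every difference $N\wedge X-N'\wedge X$ of generators is a cycle, so all the values $\mu(\{N,X\})$ agree. ∎

**Proof of the Theorem.** By Proposition 4 and (1), $B(O)^{(w)}$ is the direct sum of the complexes $C(G)$ with $w(G)=w$. By Proposition 3, each has homology only in degree $w$. ∎

## 5. Complements

Nothing in this section is needed for the theorem.

### 5.1 The Koszul duals

The Koszul dual cooperad is the diagonal part of the bar homology, which is $\bigoplus_G H_{w(G)}(C(G))$. A *topological order* of an acyclic graph is a linear order of its vertices in which every edge goes forward.

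**Corollary 5.** *Let $G$ have $n$ vertices. The module $H_{w(G)}(C(G))$ is free. In case (W), its rank is $(n-1)!$ if every edge is a loop, and $0$ otherwise. In case (P), its rank is the number of cyclic orders of the vertices obtained by closing up a topological order.*

*Proof.* The statements hold in weight one, and freeness follows from (2). Let $w(G)\ge2$.

In case (W), suppose first that some edge is not a loop, and take it as pivot. No two-element block contains it, so the sum in (2) is empty. If the pivot is a loop, the sum has one term, which removes that loop. If there are no edges, it has $n-1$ terms, each an edgeless graph on $n-1$ vertices.

In case (P), consider a cyclic order of the stated kind, and let $y$ be the successor of the pivot $x$. It comes from a topological order in which $y$ immediately follows $x$. Indeed, if $x$ comes last, then it meets no edge and can be moved to the front. Merging $x$ and $y$ gives a topological order of $G/\{x,y\}$.

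Conversely, in any topological order of $G/\{x,y\}$, replacing the merged vertex by $x,y$ gives a topological order of $G$, since no edge ends at $x$. These operations are mutually inverse on cyclic orders. So the count satisfies the recursion (2). ∎

The count in case (P), and the argument for it, are those found in [JS] for the lattice of order-preserving partitions.

### 5.2 A gap in the earlier argument for props

The version of [St] that I consulted asserts in §6.5 that each acyclic graph is built by exactly one shuffle monomial that is irreducible under the rules of §6.3. This fails for the graph with edges $2\to4\to1$ and an isolated vertex $3$. It is built by both
$$((1\,3)\,4)\,2\qquad\text{and}\qquad((1\,4)\,2)\,3,$$
where all leg permutations are pushed to the root.

Each monomial has two quadratic divisors. After renumbering, one has the form $(1\,2)\,3$, which is never a leading term of those rules. The other is $(1\,3)\,2$ on the caterpillar $2\to3\to1$, which is the reduced side of the rule $C\cdot(132)$. So both monomials are irreducible, although they are equal in $\mathbb P$. Those directed relations are therefore not a Gröbner basis. The proof above does not use them, and it shows that the Koszulness theorem of [St] is correct as stated.
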